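\documentclass[12pt, oneside]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}


\begin{document}
\title{Packing Colorings of Bounded Degree Graphs: From Proper Colorings to Square Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(1^j,2^k)$-packing coloring partitions the vertices of a graph into $j$ independent sets and $k$ sets whose vertices are pairwise at distance at least three. For graphs of maximum degree $\Delta$, one may take $(j,k)=(\Delta+1,0)$ or $(j,k)=(0,\Delta^2+1)$, and Mortada and Togni asked what happens between these extremes. We answer this question up to an absolute constant factor. For all $1\leq t\leq\Delta$, every graph of maximum degree at most $\Delta$ is $(1^{\Delta-t},2^{8t^2})$-packing colorable, and $8t^2$ cannot be replaced by $t^2/4$. In particular, the number of colors of the second kind is bounded independently of $\Delta$. More generally, for $2\leq s_1\leq\dots\leq s_k\leq d$, we show that the threshold for all these graphs to be $(1^{\Delta-t},s_1,\dots,s_k)$-packing colorable is reached when $\sum_i\Delta^{2-s_i}$ is of order $t^2$, with constants depending only on $d$. Finally, for large $\Delta$ we prove that all these graphs are $(1^{\Delta-1},2,3)$-packing colorable and that neither of the last two entries can be increased. This is the large-degree analogue of the $(1,1,2,3)$ question of Gastineau and Togni.
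\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. We write $N(x)$ for the neighborhood of a vertex $x$, $\Delta(G)$ for the maximum degree of $G$, and $\chi(G)$ for its chromatic number. For $R\subseteq V(G)$, the subgraph induced by $R$ is $G[R]$. The power $G^d$ has vertex set $V(G)$, two distinct vertices being adjacent when their distance in $G$ is at most $d$. Thus $G^d[R]$ records distances in the whole of $G$, including those realized by paths that leave $R$. We will use the following form of greedy coloring: if $k$ is an integer and every non-empty induced subgraph of a graph has average degree less than $k$, then the graph is $k$-colorable.

Let $S=(s_1,\dots,s_k)$ be a non-decreasing sequence of positive integers. An \emph{$S$-packing coloring} of $G$ is a partition of $V(G)$ into possibly empty sets $V_1,\dots,V_k$ such that $V_i$ is independent in $G^{s_i}$ for every $i$. We call $i$ an \emph{$s_i$-color}, and we use exponents for repeated entries. The notion goes back to Goddard et al.~\cite{GHHHR} and to Goddard and Xu~\cite{GX}; see also the survey~\cite{BFKR}. A $(1^j)$-packing coloring is a proper coloring of $G$, and a $(2^k)$-packing coloring is a proper coloring of $G^2$.

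A central problem is to find the sequences $S$ that color all graphs of a given maximum degree. Most of the work concerns subcubic graphs. Gastineau and Togni~\cite{GT} proved that they are $(1^2,2^3)$- and $(1,2^6)$-packing colorable. Liu, Zhang and Zhang~\cite{LZZ} obtained $(1,1,2,2,3)$, and El Zein and Mortada~\cite{EM} obtained $(1,1,2,2)$ for connected non-regular subcubic graphs. Hou, Liu and Wang~\cite{HLW} then proved that the Petersen graph is the only connected subcubic graph that is not $(1,1,2,2)$-packing colorable. This settled the conjecture of Bre\v{s}ar et al.~\cite{BKRW} on subdivisions. Gastineau and Togni also asked whether $(1,1,2,3)$ suffices, with the same exception. This is open, although it is known for claw-free subcubic graphs~\cite{MEA}.

Much less is known for larger degrees. There are results on $(1^j,2^k)$-packing colorings of planar and sparse graphs~\cite{CL,De,LXZ}. For general graphs of maximum degree $\Delta$, Mortada and Togni~\cite{MT} asked what happens when both $j$ and $k$ are non-zero, and proved that $(1^{\Delta-1},2^{\Delta})$ always suffices. By Brooks' theorem, $\Delta$ ones together with one further color of any kind are enough. The problem therefore concerns sequences with $\Delta-t$ ones, where $1\leq t\leq\Delta$.

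In this paper, we solve this problem up to constant factors, for all $\Delta$ and $t$. Let $\kappa(\Delta,t)$ be the least $k$ such that every graph $G$ with $\Delta(G)\leq\Delta$ is $(1^{\Delta-t},2^k)$-packing colorable. In Section~2, we prove that
$$\left\lfloor\frac{(t+2)^2}{4}\right\rfloor\leq\kappa(\Delta,t)\leq 8t^2 .$$
Already for $t=2$, we know of no earlier upper bound that is independent of $\Delta$. In Section~3, we treat arbitrary sequences. A single weighted sum decides, up to a factor depending only on the largest entry, whether a sequence colors all graphs of maximum degree $\Delta$. In Section~4, we determine exactly which sequences $(1^{\Delta-1},s_1,s_2)$ do so when $\Delta$ is large. Our results do not improve the known ones for $\Delta=3$.

As in~\cite{EM,HLW,LZZ}, we start from an extremal choice of the vertices that receive $1$-colors, and we exchange colored and uncolored vertices. Such exchanges are also classical in proofs of Brooks' theorem~\cite{CR}. Our additional step is to perform many exchanges at once and to select them by the rounding method of Beck and Fiala~\cite{BF} and Karp et al.~\cite{KLRTVV}.

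\section{Sequences of Ones and Twos}
In this section, $1\leq t\leq\Delta$ are integers, $j=\Delta-t$, and $G$ is a graph with $\Delta(G)\leq\Delta$.

A \emph{partial coloring} is a proper coloring of an induced subgraph of $G$ with colors from $\{1,\dots,j\}$. It is \emph{optimal} if it colors as many vertices as possible. The set of vertices left uncolored by a partial coloring $\varphi$ is denoted by $R(\varphi)$. A neighbor $v$ of $x\in R(\varphi)$ is \emph{solitary for $x$} if $v$ is colored and no other neighbor of $x$ has the same color. We set
$$U_\varphi(x)=\{v\in N(x): v\text{ is solitary for }x\},\qquad D_\varphi(x)=N(x)\setminus U_\varphi(x).$$
For $v\in U_\varphi(x)$, the \emph{shift from $x$ to $v$} gives the color of $v$ to $x$ and uncolors $v$. A shift turns an optimal partial coloring into an optimal partial coloring.

\begin{lemma}\label{exchange}
Let $\varphi$ be optimal, let $x\in R(\varphi)$, and let $r=|N(x)\cap R(\varphi)|$. The following hold:
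\begin{itemize}
\item[(i)] $r\leq t$, $\;|U_\varphi(x)|\geq j-t+r$, and $|D_\varphi(x)|\leq 2t$.
\item[(ii)] Every $v\in U_\varphi(x)$ has at most $t+1$ neighbors in $R(\varphi)$.
\item[(iii)] If $y\in R(\varphi)\setminus\{x\}$ and $U_\varphi(x)\cap U_\varphi(y)\neq\emptyset$, then $x$ and $y$ are adjacent.
\end{itemize}
\end{lemma}
\begin{proof}
By optimality, all $j$ colors appear on $N(x)$. If $p=|U_\varphi(x)|$, then $p$ colors appear once and $j-p$ colors appear at least twice. Hence $r+p+2(j-p)\leq\Delta$, that is, $p\geq j-t+r$. Since $p\leq j$, we get $r\leq t$. Also, $|D_\varphi(x)|\leq\Delta-p\leq 2t$. This proves (i).

For (ii), shift from $x$ to $v$. By (i), the vertex $v$ now has at most $t$ uncolored neighbors, so it had at most $t+1$ before the shift.

For (iii), let $v$ be solitary for both $x$ and $y$. If $x$ and $y$ were not adjacent, we could uncolor $v$ and give its color to both of them, contradicting optimality.
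\end{proof}

Lemma~\ref{exchange}(ii) controls only the solitary vertices. Another colored vertex may have $\Delta$ uncolored neighbors, and these would need $\Delta$ different $2$-colors. The main task is to find an optimal partial coloring in which no vertex has many uncolored neighbors.

\begin{theorem}\label{main}
There is an optimal partial coloring $\psi$ of $G$ such that, with $R=R(\psi)$, every vertex of $G$ has at most $4t$ neighbors in $R$ and $\chi(G^2[R])\leq 8t^2$. In particular, $G$ is $(1^{\Delta-t},2^{8t^2})$-packing colorable.
\end{theorem}
\begin{proof}
Let $\varphi$ be any optimal partial coloring, and set $R_0=R(\varphi)$ and $q=\lfloor j/(t+1)\rfloor$. Since $j\leq q(t+1)+t$ and $t+1\leq 2t$, we have
\begin{equation}\label{size}
\Delta=j+t\leq 2t(q+1).
\end{equation}
We first reserve $q+1$ possible positions for each uncolored vertex.

\begin{claim}\label{boxes}
There are pairwise disjoint sets $Q_x$, $x\in R_0$, such that $Q_x$ consists of $x$ and $q$ vertices of $U_\varphi(x)$, and no color appears on both $Q_x$ and $Q_y$ when $x$ and $y$ are adjacent.
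\end{claim}
\begin{proof}
This is clear if $q=0$, so let $q\geq 1$. We choose the sets one at a time. Suppose that $x$ has $r$ neighbors in $R_0$. At most $qr$ colors appear on the sets already chosen for these neighbors. The vertices of $U_\varphi(x)$ have distinct colors, and by Lemma~\ref{exchange}(i),
$$|U_\varphi(x)|\geq j-(t-r)\geq q(t+1)-q(t-r)=qr+q.$$
So we can choose $q$ of them that avoid those colors.

Suppose that $v\in Q_x\cap Q_y$ with $x\neq y$. Then $v$ is solitary for both $x$ and $y$, and so $x$ and $y$ are adjacent by Lemma~\ref{exchange}(iii). But the color of $v$ appears on both sets, a contradiction.
\end{proof}

Let $Q=\bigcup_{x\in R_0}Q_x$. A \emph{transversal} is a subset of $Q$ with exactly one vertex in each $Q_x$. Given a transversal $T$, define $\varphi_T$ as follows: for every $x\in R_0$ with $T\cap Q_x=\{u\}$ and $u\neq x$, give $x$ the color $\varphi(u)$ and uncolor $u$. The only neighbor of $x$ that had this color is $u$. Moreover, adjacent vertices of $R_0$ receive different colors by Claim~\ref{boxes}. Hence $\varphi_T$ is a partial coloring with $R(\varphi_T)=T$, and it is optimal because $|T|=|R_0|$.

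For $u\in Q_x$, let $T_u$ be the transversal $(R_0\setminus\{x\})\cup\{u\}$, and put
$$D(u)=D_{\varphi_{T_u}}(u).$$
This set depends only on $u$, and $|D(u)|\leq 2t$ by Lemma~\ref{exchange}(i). The next claim shows that, whatever transversal is chosen, $u$ can contribute to a large neighborhood count only at the vertices of $D(u)$.

\begin{claim}\label{automatic}
Let $T$ be a transversal and $z\in V(G)$. If some $u\in T\cap N(z)$ satisfies $z\notin D(u)$, then $|T\cap N(z)|\leq 2t+1$.
\end{claim}
\begin{proof}
Let $u\in Q_x$. By assumption, $z$ is solitary for $u$ under $\varphi_{T_u}$. Let $Y$ be the set of all $y\in R_0\setminus\{x\}$ such that $y$ is not adjacent to $u$ and the vertex of $T\cap Q_y$ is adjacent to $z$. By Lemma~\ref{exchange}(i) applied to $\varphi_{T_u}$, the vertex $u$ has at most $t$ neighbors in $R_0\setminus\{x\}$. Therefore
$$|T\cap N(z)|\leq 1+|Y|+t.$$
Let $T'$ be the transversal that agrees with $T$ on $Q_y$ for $y\in Y$, and with $T_u$ on the other sets. In passing from $\varphi_{T_u}$ to $\varphi_{T'}$, the vertices that gain a color lie in $Y$, and the vertices that lose their color are neighbors of $z$. Thus no neighbor of $u$ gains a color, and $z$ keeps its color. So $z$ is still solitary for $u$ under $\varphi_{T'}$. Lemma~\ref{exchange}(ii) gives $1+|Y|\leq|T'\cap N(z)|\leq t+1$, and the claim follows.
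\end{proof}

For $z\in V(G)$, let $C_z=\{u\in Q: z\in D(u)\}$. Then $C_z\subseteq N(z)$, and each $u\in Q$ belongs to at most $2t$ of the sets $C_z$. The following claim is an instance of the rounding method of~\cite{BF,KLRTVV}; we include the argument.

\begin{claim}\label{rounding}
There is a transversal $T$ such that $|T\cap C_z|\leq 4t$ for every $z\in V(G)$.
\end{claim}
\begin{proof}
We maintain a function $f:Q\to[0,1]$ whose sum over each $Q_x$ is $1$. Initially $f(u)=1/(q+1)$ for every $u$. By (\ref{size}), the initial sum of $f$ over each $C_z$ is at most $2t$. At any stage, let $F=\{u\in Q:0<f(u)<1\}$, and call $z$ \emph{active} if
$$\sum_{u\in C_z\cap F}(1-f(u))>2t.$$

Suppose that $F\neq\emptyset$. Let $b$ be the number of sets $Q_x$ that meet $F$, and let $c$ be the number of active vertices. A set $Q_x$ that meets $F$ contains no vertex of value $1$, so $b=\sum_{u\in F}f(u)$. We also have $c<\sum_{u\in F}(1-f(u))$. This is clear if $c=0$. Otherwise it follows by adding the inequalities of the active vertices, since each $u$ appears in at most $2t$ of them. Consequently $b+c<|F|$.

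Hence there is a non-zero function $g:Q\to\mathbb{R}$, vanishing outside $F$, whose sum is zero over every $Q_x$ and over every $C_z$ with $z$ active. Replace $f$ by $f+\lambda g$, where $\lambda>0$ is the largest number for which all values remain in $[0,1]$. The set $F$ becomes strictly smaller. After finitely many steps, $f$ is the indicator function of a transversal $T$.

Fix $z$, and consider the first stage at which $z$ is not active. Up to that stage, the sum of $f$ over $C_z$ has not changed, so it is at most $2t$. From then on, only the values on the current set $F$ can change. Since $z$ is not active, the sum can increase by at most $2t$ in total.
\end{proof}

Let $R$ be the transversal given by Claim~\ref{rounding}, and let $\psi=\varphi_R$. For any vertex $z$, either $R\cap N(z)\subseteq C_z$ or Claim~\ref{automatic} applies. In both cases $|R\cap N(z)|\leq 4t$. It remains to color $G^2[R]$.

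\begin{claim}\label{degenerate}
For every non-empty $X\subseteq R$, the average degree of $G^2[X]$ is less than $8t^2$.
\end{claim}
\begin{proof}
Each edge $xy$ of $G^2[X]$ distributes a charge of $2$ among the pairs $(w,z)$ with $w\in X$ and $z\in D_\psi(w)$, as follows. If $xy\in E(G)$, it gives $1$ to each of $(x,y)$ and $(y,x)$. Otherwise, choose a common neighbor $z$ of $x$ and $y$. By Lemma~\ref{exchange}(iii), $z$ is solitary for at most one of them. If it is solitary for neither, the edge gives $1$ to each of $(x,z)$ and $(y,z)$. If it is solitary for one of them, say $y$, the edge gives $2$ to $(x,z)$.

Consider a pair $(x,z)$.
\begin{itemize}
\item If $z\in R$, then $z$ has at most $t-1$ neighbors in $R\setminus\{x\}$ by Lemma~\ref{exchange}(i). The pair receives at most $1+(t-1)=t$.
\item If $z$ is solitary for some vertex of $R$, then $z$ has at most $t$ neighbors in $R\setminus\{x\}$ by Lemma~\ref{exchange}(ii). The pair receives at most $2t$.
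\item Otherwise, the pair receives at most $1$ for each neighbor of $z$ in $R\setminus\{x\}$, hence at most $4t-1$.
\end{itemize}
There are at most $2t|X|$ pairs, and each receives at most $4t-1$. Thus $2|E(G^2[X])|\leq 2t(4t-1)|X|<8t^2|X|$.
\end{proof}

By Claim~\ref{degenerate}, $\chi(G^2[R])\leq 8t^2$. The color classes of $\psi$ and those of a proper coloring of $G^2[R]$ together form the required packing coloring.
\end{proof}

\begin{corollary}\label{kappa}
For all $1\leq t\leq\Delta$, we have $\lfloor(t+2)^2/4\rfloor\leq\kappa(\Delta,t)\leq 8t^2$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{main}. For the lower bound, let $h=\lceil t/2\rceil$ and consider the Cartesian product of $K_{\Delta+1-h}$ and $K_{h+1}$. This graph is $\Delta$-regular, has diameter at most two, and is partitioned into $h+1$ cliques of order $\Delta+1-h$. In each of these cliques, at least $t+1-h$ vertices receive none of the $\Delta-t$ available $1$-colors. Each $2$-color is used at most once, so at least $(h+1)(t+1-h)=\lfloor(t+2)^2/4\rfloor$ of them are needed.
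\end{proof}

\section{Arbitrary Sequences}
We now allow entries larger than two. For a sequence $S=(1^{\Delta-t},s_1,\dots,s_k)$ with $s_1\geq 2$, define
$$\mu(S)=\sum_{i=1}^k\Delta^{2-s_i}.$$
Thus a $2$-color counts for $1$, a $3$-color for $1/\Delta$, and so on.

\begin{theorem}\label{general}
Let $\Delta,d\geq 2$ and $1\leq t\leq\Delta$, and let $S=(1^{\Delta-t},s_1,\dots,s_k)$ with $2\leq s_1\leq\dots\leq s_k\leq d$.
\begin{itemize}
\item[(i)] If $\mu(S)\geq 16d^2t^2$, then every graph $G$ with $\Delta(G)\leq\Delta$ is $S$-packing colorable.
\item[(ii)] If $\mu(S)\leq t^2/(2d)^d$, then some graph $G$ with $\Delta(G)\leq\Delta$ is not $S$-packing colorable.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\psi$ and $R$ be given by Theorem~\ref{main}. Let $P=v_0v_1\dots v_\ell$, with $\ell\geq 2$, be a shortest path in $G$ from $v_0\in R$ to $v_\ell\in R$. We shift along $P$ for as long as possible. That is, we set $\psi_0=\psi$, and if $v_{i+1}\in U_{\psi_i}(v_i)$, we let $\psi_{i+1}$ be the result of the shift from $v_i$ to $v_{i+1}$. Each $\psi_i$ is optimal, leaves $v_i$ uncolored, and agrees with $\psi$ outside $\{v_0,\dots,v_i\}$. Since $v_\ell$ is uncolored, the process stops at an index $i\leq\ell-1$ with $v_{i+1}\in D_{\psi_i}(v_i)$. We call $P$ \emph{early} if this index is at most $\ell-2$.

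\begin{claim}\label{early}
The path $P$ or its reverse is early.
\end{claim}
\begin{proof}
Suppose that $P$ is not early. Then $v_{\ell-1}$ is solitary for $v_{\ell-2}$ under $\psi_{\ell-2}$. The vertices $v_{\ell-2}$ and $v_\ell$ are non-adjacent and are both uncolored under $\psi_{\ell-2}$. By Lemma~\ref{exchange}(iii), $v_{\ell-1}$ is not solitary for $v_\ell$ under $\psi_{\ell-2}$. As $P$ is a shortest path, none of $v_0,\dots,v_{\ell-2}$ is adjacent to $v_\ell$, and so $\psi$ and $\psi_{\ell-2}$ agree on $N(v_\ell)$. Hence $v_{\ell-1}\in D_\psi(v_\ell)$, and the process on the reverse path stops at index $0$.
\end{proof}

\begin{claim}\label{power}
For every integer $e\geq 2$, we have $\chi(G^e[R])\leq 32(e-1)t^2\Delta^{e-2}$.
\end{claim}
\begin{proof}
We count the early paths of length $\ell$ that start at a given $v_0\in R$. There are $\ell-1$ choices for the stopping index $i$, and at most $\Delta^i$ choices for $v_1,\dots,v_i$. These determine $\psi_i$, so there are at most $2t$ choices for $v_{i+1}$ by Lemma~\ref{exchange}(i). There are then at most $\Delta^{\ell-2-i}$ choices for $v_{i+2},\dots,v_{\ell-1}$. Finally, there are at most $4t$ choices for $v_\ell\in R\cap N(v_{\ell-1})$ by Theorem~\ref{main}. The total is at most $8(\ell-1)t^2\Delta^{\ell-2}$.

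Let $X\subseteq R$ be non-empty. By Claim~\ref{early}, each edge of $G^e[X]$ is an edge of $G$ or joins the ends of an early path of length at most $e$. Every vertex of $X$ has at most $t$ neighbors in $R$, and $\sum_{\ell=2}^e\Delta^{\ell-2}\leq 2\Delta^{e-2}-1$. Therefore
$$\frac{|E(G^e[X])|}{|X|}\leq t+8(e-1)t^2(2\Delta^{e-2}-1)<16(e-1)t^2\Delta^{e-2}.$$
The claim follows by greedy coloring.
\end{proof}

For some $e\in\{2,\dots,d\}$, the sequence $S$ has at least $32(e-1)t^2\Delta^{e-2}$ entries equal to $e$. Indeed, otherwise $\mu(S)<32t^2\sum_{e=2}^d(e-1)<16d^2t^2$. By Claim~\ref{power}, these $e$-colors suffice for $R$, and $\psi$ colors the remaining vertices.

\medskip
(ii) Let $h=\lceil t/2\rceil$ and $a=\max\{1,\lfloor\Delta/d\rfloor\}$, so that $a\geq\Delta/(2d)$. Let $\Omega$ be the set of words of length $d-2$ over $\{1,\dots,a\}$; for $d=2$ it contains only the empty word. We define a graph $F$. Its vertices are the elements of
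$$W=\{0,\dots,h\}\times\{1,\dots,a\}\times\Omega,$$
together with a vertex $z_{I,w}$ for every two-element set $I\subseteq\{0,\dots,h\}$ and every $w\in\Omega$. We join $z_{I,w}$ to each $(\alpha,c,w)\in W$ with $\alpha\in I$, and to each $z_{I,w'}$ such that $w'$ differs from $w$ in exactly one position. The vertices of $W$ have degree $h$, and the other vertices have degree $2a+(d-2)(a-1)\leq\Delta$.

Let $2\leq e\leq d$, and suppose that $w$ and $w'$ agree in their last $d-e$ positions. Then $(\alpha,c,w)$ and $(\beta,c',w')$ are at distance at most $e$. To see this, choose $I$ containing $\alpha$ and $\beta$, and go from $z_{I,w}$ to $z_{I,w'}$ in at most $e-2$ steps. It follows that an $e$-color can appear on at most $a^{d-e}$ vertices of $W$.

Take $\Delta+1-h$ disjoint copies of $F$, and for each $v\in W$ make the copies of $v$ pairwise adjacent. The resulting graph $G$ has maximum degree at most $\Delta$. Suppose that it has an $S$-packing coloring. Each of the $|W|=(h+1)a^{d-1}$ new cliques contains at least $t+1-h$ vertices that have no $1$-color. There are at most $\Delta$ copies of $F$, so
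$$(t+1-h)(h+1)a^{d-1}\leq\Delta\sum_{i=1}^k a^{d-s_i}.$$
Dividing by $a^{d-1}$ and using $a\geq\Delta/(2d)$, we obtain
$$\frac{t^2}{4}<(t+1-h)(h+1)\leq\sum_{i=1}^k\Delta\left(\frac{2d}{\Delta}\right)^{s_i-1}\leq(2d)^{d-1}\mu(S).$$
Since $2d\geq 4$, this gives $\mu(S)>t^2/(2d)^d$, a contradiction.
\end{proof}

\section{Sequences with Two Additional Colors}
For $t=1$ and large $\Delta$, we can give an exact answer. Call an integer $\Delta\geq 9$ \emph{admissible} if every graph with maximum degree at most $\Delta$ and no clique of order $\Delta$ is $(\Delta-1)$-colorable. For graphs of maximum degree less than $\Delta$, this conclusion follows from Brooks' theorem. Borodin and Kostochka~\cite{BK} conjectured that every $\Delta\geq 9$ is admissible. Reed~\cite{Re} proved this for all sufficiently large $\Delta$, and a recent preprint of Chen~\cite{Ch} proves it for $\Delta\geq 750$.

\begin{theorem}\label{twothree}
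Let $\Delta$ be admissible and let $2\leq s_1\leq s_2$. Every graph $G$ with $\Delta(G)\leq\Delta$ is $(1^{\Delta-1},s_1,s_2)$-packing colorable if and only if $s_1=2$ and $s_2\leq 3$.
\end{theorem}
\begin{proof}
For sufficiency, it is enough to find a $(1^{\Delta-1},2,3)$-packing coloring of a connected graph $G$. The graph $K_{\Delta+1}$ has one, so we may assume that $G$ contains no $K_{\Delta+1}$. We will find disjoint sets $A$ and $B$, independent in $G^2$ and $G^3$ respectively, whose union meets every clique of order $\Delta$. Since $\Delta$ is admissible, the other vertices can then be colored with the $1$-colors.

Suppose that two distinct cliques $K,K'$ of order $\Delta$ intersect. Their union lies in a closed neighborhood, so $|K\cap K'|=\Delta-1$, and the two remaining vertices are non-adjacent. Any clique of order $\Delta$ that meets $K$ or $K'$ shares at least $\Delta-1$ vertices with it, and hence contains a vertex of $K\cap K'$. Such a clique lies in $K\cup K'$, and so it equals $K$ or $K'$.

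Thus the cliques of order $\Delta$ form disjoint \emph{blocks}, each of which is one such clique or the union of two intersecting ones. A vertex of a block has at most one neighbor outside that block, which we call its \emph{outer neighbor}. A block $K$ is \emph{closed} if it has a vertex with no outer neighbor. In this case, we fix such a vertex $x_K$, taking it in the intersection of the two cliques if $K$ consists of two. All other blocks are \emph{open}. An open block is a single clique with exactly $\Delta$ edges leaving it.

Partition $V(G)$ into \emph{sites}, namely the blocks and the single vertices that lie in no block. Two sites are \emph{adjacent} if an edge joins them. At most $\Delta$ edges leave each site, so any $n$ open blocks are together adjacent to at least $n$ sites. By Hall's theorem, there is an injective map $\pi$ that assigns to each open block $K$ a site $\pi(K)$ adjacent to $K$. Let $x_K\in K$ be a vertex whose outer neighbor lies in $\pi(K)$.

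Let $\mathcal{A}_0$ be the family of open blocks $K$ for which $\pi(K)$ is a single vertex. Among the blocks not in $\mathcal{A}_0$, choose a maximal family $\mathcal{B}$ of pairwise non-adjacent ones. For each block $K\notin\mathcal{B}$, we define a vertex $y_K\in K$. If $K$ is closed or $K\in\mathcal{A}_0$, let $y_K=x_K$. Otherwise, the maximality of $\mathcal{B}$ allows us to choose $y_K$ with its outer neighbor in a block of $\mathcal{B}$. Set
$$A=\{y_K:K\notin\mathcal{B}\},\qquad B=\{x_K:K\in\mathcal{B}\}.$$
Then $A\cup B$ meets every clique of order $\Delta$.

\begin{claim}
The set $A$ is independent in $G^2$.
\end{claim}
\begin{proof}
Let $K,L\notin\mathcal{B}$ be distinct blocks. The vertex $y_K$ has no neighbor in $L$, and $y_L$ has no neighbor in $K$. So if their distance is at most two, they have the same outer neighbor $v$. The vertex $v$ lies in no block, since otherwise it would have two outer neighbors. Hence $K,L\in\mathcal{A}_0$ and $\pi(K)=\{v\}=\pi(L)$, a contradiction.
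\end{proof}

\begin{claim}
The set $B$ is independent in $G^3$.
\end{claim}
\begin{proof}
Suppose that a path of length at most three joins $x_K$ and $x_L$, where $K,L\in\mathcal{B}$ are distinct. Since $K$ and $L$ are not adjacent, the path has one or two vertices outside $K\cup L$.

If it has one such vertex $v$, then $v$ has a neighbor in each of $K$ and $L$, and it is adjacent to $x_K$ or $x_L$. So $v$ lies in $\pi(K)$ or $\pi(L)$. This site is a block because $K,L\notin\mathcal{A}_0$, and $v$ has two outer neighbors, a contradiction.

Otherwise, the path is $x_Kvv'x_L$ with $v\in\pi(K)$ and $v'\in\pi(L)$. These are distinct blocks, so $v$ has the two outer neighbors $x_K$ and $v'$, again a contradiction.
\end{proof}

This proves sufficiency. For necessity, we use the truncation $H^*$ of a $\Delta$-regular graph $H$. Its vertices are the ordered pairs $(u,v)$ with $uv\in E(H)$. The pairs with first coordinate $u$ form a clique $L_u$, and $(u,v)$ is also adjacent to $(v,u)$. The graph $H^*$ is $\Delta$-regular, and in a $(1^{\Delta-1},s_1,s_2)$-packing coloring every $L_u$ must contain one of the last two colors.

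If $s_1\geq 3$, take $H=K_{\Delta+1}$. Then $H^*$ has diameter three, so each of the last two colors is used at most once. They cannot meet all $\Delta+1$ cliques $L_u$.

If $s_1=2$ and $s_2\geq 4$, take $H=K_{\Delta,\Delta}$. Then $H^*$ has diameter at most four, so the $s_2$-color is used at most once. Hence there is a vertex $u_0$ such that every $L_u$ with $u\neq u_0$ contains the $2$-color. If $(u,v)$ has this color, then no vertex of $L_v$ has it, and so $v=u_0$. Thus $u_0$ is adjacent to every other vertex of $K_{\Delta,\Delta}$, which is false.
\end{proof}

\section{Conclusions and Open Problems}
Applying Theorem~\ref{general} to sequences with a single value other than $1$, we obtain the following.

\begin{corollary}
Fix $d\geq 2$. Uniformly for $\Delta\geq 2$ and $1\leq t\leq\Delta$, the least $k$ such that all graphs of maximum degree at most $\Delta$ are $(1^{\Delta-t},d^k)$-packing colorable is of order $t^2\Delta^{d-2}$.
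\end{corollary}

We have not determined the optimal constants. When $t-1$ is a prime power, the polarity graph of the projective plane of order $t-1$ has maximum degree $t$, diameter two and $t^2-t+1$ vertices. So the constant $8$ in Theorem~\ref{main} cannot be replaced by a constant smaller than $1$.

\begin{problem}
Is $\kappa(\Delta,t)\leq(1+o(1))t^2$ as $t\to\infty$, uniformly in $\Delta\geq t$? What is the value of $\kappa(\Delta,t)$ when $t$ is fixed and $\Delta$ is large?
\end{problem}

The Borodin--Kostochka conjecture would extend Theorem~\ref{twothree} to every $\Delta\geq 9$. Smaller degrees require a different argument, since cliques are then no longer the only obstruction to coloring with $\Delta-1$ colors. The case $\Delta=3$ of the following problem is the question of Gastineau and Togni, which we leave open.

\begin{problem}
For $3\leq\Delta\leq 8$, is every connected graph of maximum degree $\Delta$, other than the Petersen graph, $(1^{\Delta-1},2,3)$-packing colorable?
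\end{problem}

\end{document}
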